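\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\LL{\mathbb L}
\newcommand\PP{\mathbb P}
\newcommand\bark{{\bar\K}}
\newcommand\CC{\mathcal C}
\newcommand\XX{\mathcal X}
\newcommand\YY{\mathcal Y}
\newcommand\WW{\mathcal W}
\newcommand\tC{{\widetilde\CC}}
\newcommand\tP{{\widetilde P}}
\newcommand\tf{{\tilde f}}
\newcommand\tm{{\widetilde m}}
\newcommand\tn{{\widetilde n}}
\newcommand\ty{{\widetilde y}}
\newcommand\hp{\mathrm{h_p}}
\newcommand\hh{\mathrm h}
\newcommand\hA{\mathrm{h_{Ar}}}
\newcommand\mm{\mathrm m}
\newcommand\dd{\mathrm d}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\disc{disc}
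\DeclareMathOperator\ord{ord}

\title{A Sharp Chevalley-Weil Theorem for Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Chevalley and Weil, the fibers of an unramified covering of projective curves over a number field have bounded relative discriminants. We give an explicit bound for the logarithmic discriminant of a fiber, linear in the genus of the base. Examples show that it is best possible up to an absolute factor and a logarithmic term.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A rational point of a variety seldom lifts to a rational point of a covering. Chevalley and Weil~\cite{CW} showed that for \'etale coverings little is lost.

\begin{theorem}[Chevalley-Weil]
Let $\phi$ be a finite \'etale morphism of normal projective varieties over a number field $\K$. Then the points that $\phi$ maps to $\K$-rational points generate fields of bounded discriminant.
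\end{theorem}

This theorem and its analogue for integral points underlie the method of descent, and effective applications require an explicit bound. For curves, bounds were given by Bilu~\cite{Bi} and by Draziotis and Poulakis~\cite{DP1,DP2}. The sharpest ones known to us are due to Bilu, Strambi and Surroca~\cite{BSS}. Here we improve them and determine the true order of magnitude of the principal terms.

We use the set-up of~\cite{BSS}. Let $\phi:\tC\to\CC$ be a covering of degree $\nu$ of smooth, projective, absolutely irreducible curves, all defined over a number field $\K$. Choose non-constant functions $x,y,\ty$ with $\K(\CC)=\K(x,y)$ and $\K(\tC)=\K(x,\ty)$. Let $f,\tf\in\K[X,Y]$ be irreducible polynomials with $f(x,y)=\tf(x,\ty)=0$. The plane curves they define may have arbitrary singularities. Write
$$
m=\deg_Xf,\qquad n=\deg_Yf,\qquad \tm=\deg_X\tf,\qquad \tn=\deg_Y\tf=n\nu .
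$$
The genus $g$ of $\CC$ satisfies $g\le(m-1)(n-1)$.

We denote by $\hp$ the projective height and by $\hh(S)$ the height of a set of places (see Section~\ref{sprel}). The normalized logarithmic discriminants of a field extension and of an unramified fiber are
$$
\partial_{\LL/\K}=\frac{\log\mathcal N_{\K/\Q}\mathcal D_{\LL/\K}}{[\LL:\Q]},\qquad
\partial(P)=\frac1\nu\sum_{\phi(\tP)=P}\partial_{\K(\tP)/\K(P)},
$$
the sum being over the $\nu$ points of $\tC(\bark)$ above $P\in\CC(\bark)$. Put
\begin{gather*}
\Phi=64\,\hp(f)+100\log(9mn),\\
\Psi=\frac{\nu-1}{\tn}\Bigl(2\hp(\tf)+\log\bigl((\tm+1)(\tn+1)\bigr)\Bigr)+\log\nu,\qquad B=g\Phi+\Psi .
\end{gather*}

\begin{theorem}[projective case]\label{tproj}
Suppose that $\phi$ is unramified, and let $P\in\CC(\bark)$. Then
\begin{equation}\label{efiber}
\partial(P)\le B .
\end{equation}
Every point $\tP$ above $P$ satisfies
\begin{equation}\label{epoint}
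\partial_{\K(\tP)/\K(P)}\le B+\min\bigl\{2.3\,\nu,\ 3.1\sqrt{\nu B}\bigr\},
\end{equation}
and the last term can be omitted if $\K(\tC)/\K(\CC)$ is Galois.
\end{theorem}

\begin{remark}
The bound of \cite[Theorem~1.3]{BSS} for the left-hand side of~\eqref{epoint} exceeds
$$
400mn^2\bigl(\hp(f)+2m+2n\bigr)+400\tm\tn^2\bigl(\hp(\tf)+2\tm+2\tn\bigr).
$$
Thus the coefficient of $\hp(f)$ drops from $400mn^2$ to $64g$, and that of $\hp(\tf)$ from $400\tm\tn^2$ to less than $2/n$. The degree $\tm$ now enters only through its logarithm.
\end{remark}

Let $S$ be a finite set of places of $\K$ containing the infinite ones. A point $P\in\CC(\bark)$ is \emph{$S$-integral} if $x(P)$ is finite and integral at all places not above $S$.

\begin{theorem}[affine case]\label{taff}
Suppose that $\phi$ ramifies only over poles of $x$. If $P$ is $S$-integral and $\phi(\tP)=P$, then
$$
\partial_{\K(\tP)/\K(P)}\le mn\bigl(132\,\hp(f)+330\log(13mn)\bigr)+\Psi+2.3\,\nu+\hh(S).
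$$
\end{theorem}

This improves \cite[Theorem~1.5]{BSS} in a similar way. The next result shows that the principal terms are optimal.

\begin{theorem}\label{tsharp}
\begin{enumerate}
\item\label{ione}
Let $m=2q_1$ and $n=2q_2$, where $q_1\ne q_2$ are odd primes, and let $H$ be a positive integer. Over some number field there are an unramified double covering with these $m,n$, and a point $P$ with $x(P)$ an algebraic integer, such that
$$
\hp(f)\le\log(3H),\qquad \Psi\le2\log(Hmn),\qquad
\partial_{\K(\tP)/\K(P)}\ge\frac{mn}{64}\log\frac{H^2mn}4 .
$$
\item\label{itwo}
Fix $\CC,x,y$ with $g\ge1$, and fix $\nu\ge2$. After a finite extension of $\K$, there are a point $P\in\CC(\K)$ and a sequence of unramified coverings of degree $\nu$, with $\tm$ constant and $\hp(\tf)\to\infty$, such that every $\tP$ above $P$ satisfies
$$
\partial_{\K(\tP)/\K}\ge\frac{2(\nu-1)}{\tn}\,\hp(\tf)-O(1).
$$
\end{enumerate}
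\end{theorem}

So the term $g\Phi$, its logarithm included, and the first term in Theorem~\ref{taff} can be improved by at most an absolute factor. The coefficient of $\hp(\tf)$ cannot be improved at all. We do not claim that the other numerical constants, or the logarithmic terms of $\Psi$, are optimal. Nor do we know whether the last term of~\eqref{epoint} is needed for non-Galois coverings, or whether $2.3\nu$ is needed in Theorem~\ref{taff}.

\begin{remark}
The coverings in item~\ref{itwo} will be twists of a single covering. Hence a bound depending only on the degrees and the branch points, such as \cite[Theorem~1.6]{BSS}, cannot hold for all $\K$-forms of a covering.
\end{remark}

The proofs in~\cite{BSS} rest on Puiseux expansions and Eisenstein's theorem. We compare instead the ramification at $P$ with the ramification at the Gauss valuation of $x$. The latter is bounded by a relative form of the discriminant inequality of Mahler and Silverman~\cite{Ma,Si}. The difference is bounded by a maximum principle, in the spirit of the work on the different function by Cohen, Temkin and Trushin~\cite{CTT} and Waeterschoot~\cite{Wa}. We sum the local errors using Zhang's admissible pairing~\cite{Z1}. The idea of controlling Arakelov invariants by points of small height is due to Szpiro; see also Javanpeykar~\cite{Ja}.

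\section{Preliminaries}\label{sprel}

For a place $v$ of $\K$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$, and $\lambda_v=[\K_v:\Q_v]/[\K:\Q]$. For finite $v$ we write $p$ for the residue characteristic, $\pi$ for a uniformizer, and $\ell_v=-\log|\pi|_v$. Quantities defined only at finite places are summed only over those. For instance, $\hh(S)=\sum_{v\in S}\lambda_v\ell_v$.

We let $k\subset\C_v$ be the completion of the maximal unramified extension of $\K_v$. Its residue field is algebraically closed, and passing from $\K_v$ to $k$ does not change discriminants. We write $k'$ for a finite extension of $k$, and $\ell'=\ell_v/[k':k]$.

\paragraph{Heights}
For a non-zero polynomial $F$ over $\K$, let $|F|_v$ be the largest absolute value of its coefficients. Let $M_v(F)$ be $|F|_v$ for finite $v$ and the Mahler measure for infinite $v$. Put
$$
\hp(F)=\sum_v\lambda_v\log|F|_v,\qquad \mm(F)=\sum_v\lambda_v\log M_v(F).
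$$
If $F$ has at most $N$ terms, then $0\le\mm(F)\le\hp(F)+\frac12\log N$. In one variable, $\mm(F)$ is the sum of the heights of the roots. A complex polynomial of degree $d$ in one variable satisfies Mahler's inequality~\cite{Ma}
\begin{equation}\label{emahler}
|\disc F|\le d^dM(F)^{2d-2}.
\end{equation}

\paragraph{Discriminants}
For an \'etale algebra $A$ of rank $d$ over a complete discretely valued field $F$, put $\dd(A/F)=-d^{-1}\log|\mathfrak D|$, where $\mathfrak D$ is the discriminant of the maximal order. Thus $\partial_{\LL/\K}=\sum_v\lambda_v\dd(\LL\otimes k/k)$. If $F'/F$ is finite and $A'=A\otimes F'$, then
\begin{equation}\label{ebase}
\dd(A'/F')\le\dd(A/F)\le\dd(A'/F')+\dd(F'/F).
\end{equation}
For $e=[k':k]$ the Dedekind-Hensel inequality reads
\begin{equation}\label{ehensel}
\dd(k'/k)\le\ell_v-\ell'-\log|e|_v .
\end{equation}

\begin{lemma}\label{lsmall}
Let $[\LL:\K]\le s$. Let $c_v\ge0$ satisfy $\min\{\ell_v,\dd(\LL\otimes k/k)\}\le c_v$ whenever $p>s$. Then $\partial_{\LL/\K}\le\sum_v\lambda_vc_v+2.28s$.
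\end{lemma}

\begin{proof}
By~\eqref{ehensel}, $\dd(\LL\otimes k/k)$ is at most $\ell_v$ if $p>s$, and at most $\log p+\log s$ otherwise. Now use $\sum_{p\le s}\log p\le1.02s$ and $\sum_{p\le s}\log s\le1.26s$ from~\cite{RS}.
\end{proof}

\paragraph{Models}
See~\cite{Liu} for the background. A \emph{model over $k'$} is a flat projective model over the integers of $k'$. A \emph{component} is an irreducible component of its special fiber. A line bundle is \emph{nef} if its degree on every component is non-negative.

Let $\CC_v$ be the Berkovich curve of $\CC$ over $\C_v$. A point $z\in\CC_v$ of type~2 induces on $k'(\CC)$ the discrete valuation of a component of some regular model; we say that $z$ lies over this component. After a finite extension, any finite set of models is dominated by a regular semistable model, whose dual graph may be required to have prescribed points of type~2 among its vertices.

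\section{Gauss Points}

Let $z\in\CC_v$ be of type~2, and let $F_z$ be the completion of $k'(\CC)$ at $z$. Define
$$
u_{k'}(z)=\dd\bigl(k'(\tC)\otimes_{k'(\CC)}F_z\,/\,F_z\bigr),\qquad u=u_k .
$$
By~\eqref{ebase} we have $u_{k'}\le u$. The \emph{Gauss points} of $\CC_v$ are the preimages under $x$ of the Gauss point of $\PP^1$. Let $\mu_v$ be the probability measure giving each of them its local degree divided by $n$.

The following estimate needs no assumption on the ramification of $\phi$. It is our only use of $\tf$.

\begin{proposition}\label{pgauss}
We have $\sum_v\lambda_v\int u\,d\mu_v\le\Psi$.
\end{proposition}

\begin{proof}
Let $F$ be the monic minimal polynomial of $\ty$ over $\K(\CC)$, and $\Delta$ its discriminant. Let $\mathrm N$ be the norm from $\K(\CC)$ to $\K(x)$, and let $\tf_0(X)$ be the leading coefficient of $\tf$ in $Y$. Then $\mathrm NF=\tf/\tf_0$.

The function $\Pi=\tf_0^{\,2\nu-2}\,\mathrm N\Delta$ is a non-zero polynomial in $x$. Indeed, $|\Delta|\le|F|^{2\nu-2}$ for every non-archimedean absolute value of $\K(\CC)$. Multiplying over the extensions of a finite place of $\K(x)/\K$ and using the Gauss lemma, we get $|\Pi|\le|\tf|^{2\nu-2}\le1$ there.

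If $\theta$ is a root of a polynomial $a_0Y^\nu+\dots+a_\nu$ with integral coefficients, then the $\nu$ elements $1,\ a_0\theta,\ a_0\theta^2+a_1\theta,\dots$ are integral, and their discriminant is that of the polynomial. Apply this to $F$ divided by a coefficient that is largest at $z$. We obtain
$\nu u(z)\le(2\nu-2)\log|F|_z-\log|\Delta|_z$. Hence, for finite $v$,
$$
\tn\int u\,d\mu_v\le(2\nu-2)\log M_v(\tf)-\log M_v(\Pi).
$$
For infinite $v$, apply~\eqref{emahler} to $F$ at the $n$ points above $x=\xi$, and integrate over $|\xi|=1$:
$$
0\le(2\nu-2)\log M_v(\tf)-\log M_v(\Pi)+\tn\log\nu .
$$
Sum over $v$, and use $\mm(\Pi)\ge0$ and $2\mm(\tf)\le2\hp(\tf)+\log((\tm+1)(\tn+1))$.
\end{proof}

\section{Metrics on the Canonical Bundle}

In this section $g\ge1$, so that $m,n\ge2$. We put $\alpha=dx/f'_Y(x,y)$.

\subsection{Finite Places}

Take $k'$ over which the minimal regular model is semistable. Let $\Gamma\subset\CC_v$ be its dual graph, with edges of length $\ell'$, and let $z\mapsto\bar z$ be the retraction onto $\Gamma$. The relative dualizing sheaf $\omega$ defines a metric $\|\cdot\|_0$ on $\omega_\CC$. It also defines a non-negative measure $\kappa=\sum_E(\omega\cdot E)\delta_E$ of mass $2g-2$ on $\Gamma$. None of these depends on $k'$.

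We write $r(z,w)$ for the effective resistance, computed in any dual graph containing $z$ and $w$, and $r(z,\kappa)=\int r(z,w)\,d\kappa(w)$. Thus
\begin{equation}\label{etree}
r(z,\kappa)=r(\bar z,\kappa)+(2g-2)\dist(z,\Gamma).
\end{equation}

A $\Q$-line bundle $\mathcal L$ extending $\omega_\CC$ to some model gives a function
$\varphi_{\mathcal L}=\log(\|\cdot\|_0/\|\cdot\|_{\mathcal L})$ on $\CC_v$. Enlarging $\mathcal L$ increases $\varphi_{\mathcal L}$. For the relative dualizing sheaf of a model $\XX$ we write $\varphi_\XX$.

\begin{lemma}\label{lmax}
If $\mathcal L$ is nef, then $\sup\varphi_{\mathcal L}\le\varphi_{\mathcal L}(z)+r(z,\kappa)$ for every $z$ of type~2.
\end{lemma}

\begin{proof}
Pull $\mathcal L$ back to a regular semistable model having $z$ as a vertex. Then $\varphi=\varphi_{\mathcal L}$ factors through the dual graph and is affine on its edges. Let $\sigma(w)$ be the sum of its outgoing slopes at a vertex $w$. The degree of $\mathcal L$ on the component $w$ is $\kappa(w)+\sigma(w)$, so $-\sigma\le\kappa$.

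Let $j_z(w',w)$ be the potential at $w'$ when a unit current enters at $w$ and leaves at the grounded point $z$. Then $0\le j_z(w',w)\le r(z,w)$, and
\[
\varphi(w')-\varphi(z)=-\sum_wj_z(w',w)\sigma(w)\le r(z,\kappa).\qedhere
\]
\end{proof}

For $z$ of type~2 put $W_{k'}(z)=\varphi_{\mathcal Z}(z)$, where $\mathcal Z$ is any regular model over $k'$ with a component $E$ under $z$. This depends only on the valuation ring of $E$. We need three standard facts.

\begin{enumerate}
\item[(a)] Let $N$ be the multiplicity of $E$ and $a$ its discrepancy over a regular model $\XX$ over $k'$. Then $W_{k'}(z)=\varphi_\XX(z)+a\ell'/N$. The integer $a$ is $0$ if $E$ is a component of $\XX$, and positive otherwise.
\item[(b)] If $k'$ is large enough, then $W_{k'}(z)=\dist(z,\Gamma)$. This follows from~(a), because a regular semistable model is obtained from the minimal one by blowing up smooth points of the special fibers.
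\item[(c)] Let $\XX$ be a flat local complete intersection over the integers of $k'$, birational to $\CC$ but not necessarily normal. If $z$ is centered at a generic point of its special fiber, then $W_{k''}(z)\le\varphi_\XX(z)$ for every finite $k''/k'$. Indeed, the dualizing sheaf commutes with base change, and normalization multiplies it by the conductor.
\end{enumerate}

Let $\XX_f$ be the closure of the curve $f=0$ in $\PP^1\times\PP^1$ over the integers of $k$. By adjunction, the metric of its dualizing sheaf is
\begin{equation}\label{eplane}
\|\alpha\|_f^{-1}=|f|_v\max\{1,|x|\}^{m-2}\max\{1,|y|\}^{n-2}.
\end{equation}
Put $V=\log(\|\cdot\|_0/\|\cdot\|_f)$. This function is finite except at the classical points above the singularities of the generic fiber of $\XX_f$.

\begin{lemma}\label{lV}
If $\XX$ is the minimal regular model over any $k'$, then $\varphi_\XX\le V$. In particular $V\ge0$. At a Gauss point $z$ we have $W_{k'}(z)\le V(z)$ for every $k'$, and $\dist(z,\Gamma)\le V(z)$.
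\end{lemma}

\begin{proof}
A Gauss point is centered at a generic point of the special fiber of $\XX_f$, so the last assertion follows from (c) and~(b).

On a regular model dominating $\XX_f$ and $\XX$, the pull-backs of the dualizing sheaves are related by $\omega_{\XX_f}=\omega_\XX(D)$ for a divisor $D$. Its horizontal part is the conductor, which is effective. By (a) and~(c), so is its part on the components not contracted in $\XX_f$. If a component $G$ is contracted, then $D\cdot G=-\omega_\XX\cdot G\le0$, since $\omega_\XX$ is nef. Writing $D=D_+-D_-$, we find $0\ge D\cdot D_-\ge-D_-^2$. The intersection form on the contracted components is negative definite, so $D_-=0$.
\end{proof}

\begin{lemma}\label{lunst}
If the minimal regular model $\XX$ over $k$ is not semistable, then $\sup\varphi_\XX\ge\ell_v/6$.
\end{lemma}

\begin{proof}
Let $z,E,N,a$ be as in~(a), with $k'=k$. Let $O$ be the valuation ring of $E$ and $\varpi$ a uniformizer. Put $k_1=k(\pi^{1/N})$ and $\beta=\pi^{1/N}/\varpi$. The ring $O[\beta]\cong O[T]/(T^N-\pi/\varpi^N)$ is a complete intersection with fraction field $k_1(\CC)$, and it contains the integers of $k_1$. Its different over $O$ is $N\beta^{N-1}$, while that of $k_1/k$ is $N\pi^{(N-1)/N}$. Hence its dualizing module over the integers of $k_1$ is generated by $\varpi^{N-1}\omega_O$. By (b) and~(c), $W_k(z)-(N-1)\ell_v/N\ge0$. Therefore
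$$
\varphi_\XX(z)\ge\Bigl(1-\frac{a+1}N\Bigr)\ell_v .
$$
It remains to find $E$ with $(a+1)/N\le5/6$. If $\XX$ has a multiple component, take it: $a=0$ and $N\ge2$. If the special fiber has a point of multiplicity at least~3, blow it up: $a=1$ and $N\ge3$. Otherwise there is a double point with a single tangent. Here $\pi\equiv t_1^2$ modulo the cube of the maximal ideal, for suitable regular parameters $t_1,t_2$. The monomial valuation with weights $(3,2)$ has $a=4$ and $N\ge6$.
\end{proof}

\subsection{Infinite Places}

At an infinite place, $\|\cdot\|_0$ denotes the Arakelov metric. We recall its definition. Let $\omega_1,\dots,\omega_g$ be an orthonormal basis of the holomorphic forms for $\frac i2\int\omega\wedge\bar\omega'$, and put $\mu_{\rm Ar}=\frac i{2g}\sum\omega_j\wedge\bar\omega_j$. Let $\mathrm{gr}(z,w)$ be the Green function of $\mu_{\rm Ar}$, with mean $0$ and singularity $-\log|z-w|$. For a local parameter $t$ at $Q$,
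$$
\log\|dt\|_0(Q)=\lim_{z\to Q}\bigl(\mathrm{gr}(z,Q)+\log|t(z)|\bigr).
$$

\begin{lemma}\label{ldisc}
If $t$ maps a neighborhood of $Q$ biholomorphically onto the unit disc and $t(Q)=0$, then $\|dt\|_0(Q)\ge3/8$.
\end{lemma}

\begin{proof}
The sum $\sum|\omega_j/dt|^2$ is bounded by the Bergman kernel of the disc. Integrating, we find that $\{|t|<s\}$ has $\mu_{\rm Ar}$-mass at most $s^2/(1-s^2)$. Hence
$$
J:=\int_{|t|<1/2}\log\frac1{2|t|}\,d\mu_{\rm Ar}\le\int_0^{1/2}\frac{s\,ds}{1-s^2}=\frac12\log\frac43 .
$$
Let $\sigma$ be the uniform probability measure on $|t|=1/2$. Apply Jensen's formula in each variable to the smooth function $\mathrm{gr}(z,w)+\log|t(z)-t(w)|$. This gives
$$
\iint\mathrm{gr}\,d\sigma\,d\sigma=\log2+\log\|dt\|_0(Q)+2J .
$$
The left-hand side is the energy of $\sigma-\mu_{\rm Ar}$, which is non-negative.
\end{proof}

\begin{lemma}\label{larch}
Let $Q$ be a non-singular point of the affine curve $f=0$ with $|x(Q)|=1$. Let $A_v$ be the maximum of $|f(X,Y)|$ on $|X|=|Y|=1$. Then
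$$
\|\alpha\|_0(Q)^{-1}\le120\,mn\,A_v\max\{1,|y(Q)|\}^{n-2}.
$$
\end{lemma}

\begin{proof}
Replacing $y$ by $1/y$ and $f$ by $Y^nf(X,1/Y)$ turns $\alpha$ into $-y^{n-2}\alpha$. So we may assume $|y(Q)|\le1$. The polynomial
$$
F(s_1,s_2)=f\bigl(x(Q)+s_1/m,\ y(Q)+s_2/n\bigr)
$$
is bounded by $A=e^2A_v$ on the unit bidisc, and so are its homogeneous parts. If $F_1,F_2$ are its partial derivatives, then $mn\,\alpha=ds_1/F_2=-ds_2/F_1$. By symmetry we may assume that $b=|F_2(0)|\ge|F_1(0)|$. Put $\delta=b/(3A)$, so that $0<\delta\le1/3$.

For $|s_1|<\delta/2$ and $|s_2|=\delta$ we have
$$
|F-F_2(0)s_2|<\frac{b\delta}2+\frac{A\delta^2}{1-\delta}\le b\delta .
$$
By Rouch\'e's theorem $F(s_1,\cdot)$ has exactly one zero in $|s_2|<\delta$. Thus $t=2s_1/\delta$ satisfies the hypothesis of Lemma~\ref{ldisc}. At $Q$ we have $|\alpha/dt|=1/(6mnA)$. Since $6e^2\cdot8/3<120$, the lemma follows.
\end{proof}

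\section{The Bad Places}

For $g\ge1$ we call a finite place \emph{good} if the minimal regular model over $k$ is smooth, and \emph{bad} otherwise. Let $\tau_v$ be the tau constant of $\Gamma$. By \cite[Lemma~14.4]{BR}, for any $z\in\Gamma$,
\begin{equation}\label{etau}
\tau_v=\frac14\int_\Gamma\Bigl(\frac{\partial r(z,w)}{\partial w}\Bigr)^2dw .
\end{equation}
Put
$$
\rho_v=\int\bigl(V(z)+r(z,\kappa)\bigr)d\mu_v(z),\qquad
\theta_v=\rho_v+2\tau_v,\qquad \eta=2\hp(f)+3\log(9mn).
$$

\begin{proposition}\label{pglobal}
If $g\ge1$, then $\sum_v\lambda_v\int V\,d\mu_v\le\eta$ and $\sum_v\lambda_v\theta_v\le4g\eta$.
\end{proposition}

\begin{proposition}\label{pbad}
If $g\ge1$ and $v$ is bad, then $\ell_v+\rho_v\le8\theta_v$. In particular, the set of bad places has height at most $32g\eta$.
\end{proposition}

The third statement is needed only in the affine case. Let $\WW$ be the normalization in $k(\CC)$ of the projective $x$-line over the integers of $k$.

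\begin{proposition}\label{pT}
Let $g\ge0$. Let $T$ be the set of finite places at which $\WW$ is not smooth, or the poles of $x$ do not extend to disjoint sections of $\WW$. Then
$\hh(T)\le mn\bigl(132\,\hp(f)+330\log(13mn)\bigr)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{pglobal}}

\paragraph{The admissible pairing}
Let $\mu_{\rm ad}$ be the admissible probability measure of $(\Gamma,\kappa)$. Let $G$ be its Green function, of mean $0$, and put $\gamma(z)=G(z,z)\ge0$ and $c=\int\gamma\,d\mu_{\rm ad}$. By \cite[Section~3]{Z1} and~\cite{CR,BR},
\begin{gather*}
r(z,w)=\gamma(z)+\gamma(w)-2G(z,w),\qquad \gamma(z)+G(z,\kappa)=c,\\
2g\mu_{\rm ad}=\kappa+2\mu_{\rm can},\qquad r(z,\mu_{\rm can})=2\tau_v,
\end{gather*}
where $\mu_{\rm can}$ is the canonical measure of Chinburg and Rumely. Zhang's local invariant is $\epsilon_v=\int\gamma\,d\kappa+(2g-2)c$. Integrating the formula for $r$ against $\kappa$ and against $2g\mu_{\rm ad}$ gives
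$$
r(z,\kappa)=2g\gamma(z)+\epsilon_v-2gc,\qquad r(z,\kappa)+4\tau_v=2g\gamma(z)+2gc .
$$
Therefore
\begin{equation}\label{eident}
r(z,\kappa)+2\tau_v=2g\gamma(z)+\epsilon_v/2\qquad(z\in\Gamma).
\end{equation}

Let $\hA$ be the absolute height on $\CC(\bark)$ attached to $\omega_\CC$ with the metrics $\|\cdot\|_0$. We use two known global facts.

\begin{enumerate}
\item[(A)] For a finite Galois-stable set of points, the mean of $\hA(Q)$ is at least the mean of $\sum_v\lambda_v\gamma(\bar Q)$.
\item[(B)] If $\hA(Q)\le\eta$ for infinitely many $Q$, then $\sum_v\lambda_v\epsilon_v\le(4g-4)\eta$.
\end{enumerate}

For $g\ge2$, normalize intersection numbers by the degree of the field. Zhang \cite[Section~5]{Z1} proves that $\omega_a^2=\omega_{\rm Ar}^2-\sum\lambda_v\epsilon_v\ge0$. By adjunction, the difference of the two means in~(A) is the mean of $(\omega_a,Q)_a$, and the Hodge index theorem gives $4g(g-1)(\omega_a,Q)_a\ge\omega_a^2$. Fact~(B) holds because the essential minimum of $\hA$ is at least $\omega_{\rm Ar}^2/(4g-4)$ \cite[Theorem~5.2]{Z2}.

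For $g=1$ we have $\epsilon_v=0$, and $\gamma$ is $1/12$ of the length of $\Gamma$. In this case~(A) is an equality, by Szpiro's formula~\cite{Sz} for the self-intersection of a section in terms of the minimal discriminant.

\paragraph{Points above roots of unity}
Let $q$ be a large prime, and consider the points $Q$ for which $x(Q)$ is a primitive $q$-th root of unity. They are non-singular points of the affine curve $f=0$. Denote the mean over these points by $\langle\cdot\rangle$.

Put $h^*=\hp(f)+\log((m+1)(n+1))$. For a root of unity $\zeta$ we have $\mm(f(\zeta,Y))\le h^*$, so the mean height of $y(Q)$ is at most $h^*/n$. We compute $\hA$ with the section $\alpha$, using~\eqref{eplane} and Lemma~\ref{larch}:
\begin{equation}\label{esmall}
\langle\hA(Q)\rangle+\sum_v\lambda_v\langle V(Q)\rangle\le h^*+\frac{n-2}n\,h^*+\log(120mn)\le\eta .
\end{equation}
The last step uses $(m+1)(n+1)\le\frac94mn$. Since $V\ge0$ and $q$ is arbitrary, (B) applies.

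Now fix $v$, and take a regular semistable model dominating $\XX_f$. The components not contracted by $x$ are the Gauss points. For large $q$ the reduction of $x(Q)$ avoids any given finite set. Hence every $Q$ reduces to a general point of such a component $z$, and the proportion reducing to $z$ is $\mu_v(z)$. For these $Q$ we have $V(Q)=V(z)$ and $\bar Q=\bar z$.

This holds simultaneously at any finite set of places once $q$ is large. As $V$ and $\gamma$ are non-negative, (A) and~\eqref{esmall} yield
$$
\sum_v\lambda_v\int\bigl(V(z)+\gamma(\bar z)\bigr)d\mu_v(z)\le\eta .
$$
This proves the first assertion. By \eqref{etree}, \eqref{eident} and Lemma~\ref{lV}, every Gauss point satisfies
$$
V(z)+r(z,\kappa)+2\tau_v\le2g\bigl(V(z)+\gamma(\bar z)\bigr)+\epsilon_v/2 .
$$
Hence $\sum\lambda_v\theta_v\le2g\eta+(2g-2)\eta$. \qed

\subsection{Proof of Proposition~\ref{pbad}}

Let $\XX$ be the minimal regular model over $k$. If it is not semistable, then Lemmas~\ref{lunst}, \ref{lmax} and~\ref{lV} give $\ell_v/6\le V(z)+r(z,\kappa)$ at every Gauss point. So $\ell_v\le6\rho_v$.

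If $\XX$ is semistable, then $\Gamma$ has an edge of length $\ell_v$. Take for $z$ in~\eqref{etau} an end of this edge. The point of the edge with arc length $t$ from $z$ is at resistance $t-at^2/\ell_v$ from $z$, for some $a\in[0,1]$. Thus $4\tau_v\ge(1-2a+\frac43a^2)\ell_v\ge\ell_v/4$, that is, $\ell_v\le16\tau_v$. \qed

\subsection{Proof of Proposition~\ref{pT}}

We may assume $n\ge2$. Let $T_0$ be the set of places where $\WW$ is not smooth.

Suppose first that $g\ge1$. Let $v\in T_0$ be good, with smooth model $\XX$. Since $\WW\ne\XX$, some component $E$ of $\WW$ differs from the unique component of $\XX$. If $N$ is its multiplicity, then the Gauss points over $E$ have mass at least $N/n$. At these points $V\ge\ell_v/N$, by~(a) and Lemma~\ref{lV}. So $\ell_v\le n\int V\,d\mu_v$, and Propositions~\ref{pglobal} and~\ref{pbad} give
\begin{equation}\label{eT0}
\hh(T_0)\le(32g+n)\eta .
\end{equation}

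If $g=0$, choose an integer $c\in[0,2n-2]$ that is not a branch point of $x$. Then $f^*=f(X^3+c,Y)$ defines an absolutely irreducible triple covering $\CC^*$ of $\CC$. Its genus is $n-2+j$, where $j$ counts the poles of $x$ of order prime to~3. This genus lies between $1$ and $2n-2$. Also $\hp(f^*)\le\hp(f)+m\log(4n)$.

For $p\ne3$ the model $\WW$ is the quotient of the corresponding model of $\CC^*$ by a group of order~3, so it is smooth if the latter is. We may therefore apply~\eqref{eT0} to $\CC^*$. In all cases we find
$$
\hh(T_0)\le65mn\bigl(2\hp(f)+5\log(13mn)\bigr)+\log3 .
$$

Let $T_1$ be the set of places at which the $Y$-discriminant $D(X)$ of $f$ has a non-integral root. At such a place $\log|D|_v$ exceeds the logarithm of the absolute value of the leading coefficient by at least $\ell_v$. Hence, by~\eqref{emahler},
$$
\hh(T_1)\le\mm(D)\le(2n-2)\mm(f)+n\log n\le2n\,\hp(f)+3n\log(13mn).
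$$
Let $v\notin T_0\cup T_1$ and $p>n$. By purity, near the point $\infty$ of the special fiber the map $\WW\to\PP^1$ ramifies only along the section $\infty$. By Abhyankar's lemma it is there \'etale locally of the form $t^e=1/x$. Hence $v\notin T$. Thus $\hh(T)\le\hh(T_0)+\hh(T_1)+1.02n$, which gives the result. \qed

\section{Ramification in a Fiber}

In this section $P\in\CC(\K)$ and $v$ is finite. We write $u_{k'}(P)=\dd(A/k')$, where $A$ is the algebra of the fiber $\phi^{-1}(P)$ over $k'$. The first proposition allows arbitrary wild ramification, and yet its error term does not depend on $\nu$.

\begin{proposition}\label{plocal}
Let $g\ge1$ and let $\phi$ be unramified. Put
$$
b_v=\int u\,d\mu_v+8\theta_v-\log|2\cdot(4g)!|_v .
$$
Then $u_k(P)\le b_v$. If $v$ is good and $E$ is the special fiber of the smooth model, then also $u(E)\le b_v$.
\end{proposition}

The second is a classical consequence of Abhyankar's lemma; compare~\cite{Be}.

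\begin{proposition}\label{ptame}
Let $\XX$ be a smooth model of $\CC$ over $k$, with special fiber $E$. Let $D$ be a union, possibly empty, of disjoint sections that do not meet the section $P$. Suppose that $\phi$ is unramified outside $D$ and that the valuation of $E$ is tamely ramified in $k(\tC)$. Then every field $k_1$ that is a factor of the algebra of $\phi^{-1}(P)$ over $k$ satisfies $\dd(k_1/k)=u(E)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{plocal}}

\paragraph{Base change}
If $v$ is good, put $k'=k$. Suppose that $v$ is bad. Choose an odd prime $l$ that is a primitive root modulo $p^2$, taking $l=3$ if $p=2$. The curve becomes semistable over the field of the $l$-torsion of its Jacobian (\cite[IX, 4.7]{SGA7} and \cite[Theorem~2.4]{DM}; for $g=1$ recall that $\CC$ has a rational point). The degree of this field over $k$ divides $|\mathrm{Sp}_{2g}(\mathbb F_l)|=l^{g^2}\prod_{i\le g}(l^{2i}-1)$.

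The exponent of $p$ in this number is $\sum_{j\ge0}\lfloor2g/(p^j(p-1))\rfloor$ for odd $p$, and $3g+\ord_2(g!)$ for $p=2$. In both cases it is at most $\ord_p((4g)!)$. Let $k'$ be a quadratic extension of the $l$-torsion field. Then \eqref{ebase} and~\eqref{ehensel} give
\begin{equation}\label{ecost}
u_k(P)\le u_{k'}(P)+\ell_v-\ell'-\log|2\cdot(4g)!|_v .
\end{equation}

In either case the minimal regular model $\XX$ over $k'$ is semistable. Its components are smooth, because the quadratic extension removes the loops of the dual graph.

\paragraph{From $P$ to a component}
Let $\YY$ be the normalization of $\XX$ in $k'(\tC)$. It is Cohen-Macaulay, hence finite and flat over $\XX$. The discriminant divisor of $\YY\to\XX$ is vertical, since $\phi$ is unramified. The section $P$ meets a single component $E$, transversally. The restriction of $\YY$ to this section is an order in the algebra of the fiber. Therefore
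\begin{equation}\label{ePE}
u_{k'}(P)\le u_{k'}(E).
\end{equation}

\paragraph{A nef bundle on the covering}
Let $\YY'\to\YY$ be the minimal resolution. Write $\YY'_s$ for its special fiber and $\omega'$ for its relative dualizing sheaf. By minimality, $\omega'\cdot G\ge0$ for every exceptional curve $G$.

If $v$ is good, every other component of $\YY'$ dominates a curve of genus $g\ge1$, so it has positive genus. By adjunction $\omega'$ is nef, and we put $\mathcal M=\omega'$.

Suppose that $v$ is bad. Call a sequence of distinct components $F,G_1,\dots,G_j,F'$ a \emph{chain} if consecutive members meet, the $G_i$ are exceptional, and $F,F'$ are not. Let $Z$ be the reduced sum of all non-exceptional components and all members of chains. We claim that $\omega'(Z)$ is nef. On a component outside $Z$ its degree is clearly non-negative. On a component $F$ of $Z$ the degree is
$$
2p_a(F)-2+(Z-F)\cdot F .
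$$
This is non-negative if $F$ is an inner member of a chain, or if $F$ dominates a component of $\XX$ of positive genus.

In the remaining case $F$ dominates a rational component of $\XX$, which meets the other components in at least two points. Above each of these points, the image of $F$ in $\YY$ meets another component of $\YY$, by flatness. The fibers of $\YY'\to\YY$ are connected, so there $F$ meets that component or is joined to it by a chain. Hence $(Z-F)\cdot F\ge2$, and the claim is proved. We put $\mathcal M=\omega'(Z-\YY'_s)$.

In both cases $\mathcal M$ is nef and $\mathcal M\subset\omega'$.

\paragraph{Its norm}
Choose a regular model of $\CC$ whose normalization in $k'(\tC)$ dominates $\YY'$. Let $\mathcal L$ be $1/\nu$ times the norm of $\mathcal M$ to this model. It is nef by the projection formula, and it extends $\omega_\CC$ because $\phi^*\omega_\CC=\omega_\tC$.

For a finite extension $\widetilde O/O$ of divisorial valuation rings with different $\mathfrak d$, we have $\omega_{\widetilde O}=\mathfrak d^{-1}\omega_O$. Also $\mathcal M\subset\omega_{\widetilde O}$, since $\mathcal M\subset\omega'$ and discrepancies over $\YY'$ are non-negative. The norm of the different is the discriminant. Hence every Gauss point satisfies
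$$
\varphi_{\mathcal L}(z)\le W_{k'}(z)+u_{k'}(z)\le V(z)+u(z),
$$
by Lemma~\ref{lV}. Lemma~\ref{lmax} now gives
\begin{equation}\label{esup}
\varphi_{\mathcal L}(E)\le\int u\,d\mu_v+\rho_v .
\end{equation}

On the other hand, $W_{k'}(E)=0$. For good $v$ it follows that $\varphi_{\mathcal L}(E)=u(E)$, and both assertions follow from \eqref{ePE} and~\eqref{esup}. For bad $v$ we have $\mathcal M\supset\omega'(-\YY'_s)$, so $\varphi_{\mathcal L}(E)\ge u_{k'}(E)-\ell'$. With \eqref{ecost}--\eqref{esup} this yields
$$
u_k(P)\le\int u\,d\mu_v+\rho_v+\ell_v-\log|2\cdot(4g)!|_v ,
$$
and Proposition~\ref{pbad} completes the proof. \qed

\subsection{Proof of Proposition~\ref{ptame}}

Let $\YY$ be the normalization of $\XX$ in $k(\tC)$. It is tamely ramified along the normal crossings divisor $D+E$ and \'etale elsewhere. Let $O$ be a strict local ring of $\XX$ at a closed point, and $t$ a local equation of $D$. By Abhyankar's lemma \cite[XIII, 5.3]{SGA1}, each strict local ring of $\YY$ above $O$ lies in $O[\pi^{1/N},t^{1/N}]$ for some $N$ prime to $p$.

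The special fiber of the latter ring is irreducible. So only one component of $\YY$ passes through each point. The special fiber of $\YY$ is connected, hence it has a single component; let $e$ be its ramification index. Away from $D$ the strict local rings of $\YY$ are then $O[\pi^{1/e}]$. Thus $k_1=k(\pi^{1/e})$, and $\dd(k_1/k)=(1-1/e)\ell_v=u(E)$. \qed

\section{The Chevalley-Weil Theorem}

Replacing $\K$ by $\K(P)$ increases none of our bounds. So we assume that $P\in\CC(\K)$.

\paragraph{Proof of Theorem~\ref{tproj}}
If $g=0$, then $\nu=1$ and there is nothing to prove. Otherwise Propositions~\ref{plocal}, \ref{pgauss} and~\ref{pglobal} give
$$
\partial(P)=\sum_v\lambda_vu_k(P)\le\sum_v\lambda_vb_v\le\Psi+32g\eta+4g\log(4g)\le B .
$$
This is~\eqref{efiber}. In the Galois case all the fields $\K(\tP)$ coincide, so $\partial_{\K(\tP)/\K}=\partial(P)$.

To prove~\eqref{epoint}, we show that
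\begin{equation}\label{es}
\partial_{\K(\tP)/\K}\le\nu B/s+2.28s\qquad(0<s\le\nu).
\end{equation}
If $\tP$ has more than $s$ conjugates over $\K$, this follows from~\eqref{efiber}. Otherwise we apply Lemma~\ref{lsmall} with $c_v=\nu b_v/s$. To check its hypothesis, let $p>s$. There are three cases.

\begin{itemize}
\item If $v$ is bad, then $\ell_v\le b_v$ by Proposition~\ref{pbad}.
\item If $v$ is good and its special fiber $E$ is tamely ramified in $k(\tC)$, then Propositions~\ref{ptame} and~\ref{plocal} give $\dd(\K(\tP)\otimes k/k)=u(E)\le b_v$.
\item If $v$ is good and $E$ is not tamely ramified, then some extension of its valuation has local degree at least $p$ and different divisible by $\pi$. Hence $p\ell_v\le\nu u(E)\le\nu b_v$, and $\ell_v\le c_v$.
\end{itemize}

This proves~\eqref{es}. Taking $s=\nu$ gives the bound $B+2.3\nu$, and also $B+3.1\sqrt{\nu B}$ if $B\ge2.28\nu$. For smaller $B$ the choice $s=\sqrt{\nu B/2.28}$ gives the bound $3.1\sqrt{\nu B}$. \qed

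\paragraph{Proof of Theorem~\ref{taff}}
Let $T$ be as in Proposition~\ref{pT}, and let $v\notin S\cup T$ with $p>\nu$. Proposition~\ref{ptame} applies to $\WW$ and the closure of the poles of $x$. The special fiber of $\WW$ is the only Gauss point, so $\dd(\K(\tP)\otimes k/k)=\int u\,d\mu_v$.

Now use Lemma~\ref{lsmall} with $s=\nu$, taking $c_v=\ell_v$ for $v\in S\cup T$ and $c_v=\int u\,d\mu_v$ otherwise. By Proposition~\ref{pgauss}, we get $\partial_{\K(\tP)/\K}\le\hh(S)+\hh(T)+\Psi+2.28\nu$. \qed

\section{Examples}

We prove Theorem~\ref{tsharp}. The notation of the local arguments above is no longer in force.

\subsection{Proof of Item~\ref{ione}}

Put $N=q_1q_2=mn/4$, and let $\zeta_1,\zeta_2$ be roots of unity of orders $q_1,q_2$. For a number $t\ne0$ to be chosen, define
\begin{gather*}
F(X,Y)=H\sum_{i=1}^{q_1}\sum_{j=0}^{q_2-1}\zeta_1^{i^2}\zeta_2^{j^2}X^iY^j-t,\\
f(X,Y)=X(Y^{q_2}-1)^2-(X^{q_1}-1)F(X,Y).
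\end{gather*}
Then $f$ has degrees $m,n$. Its leading coefficient in $Y$ is $X$, and $f(0,Y)=-t$. By Eisenstein's criterion in $1/Y$, it is absolutely irreducible, and $x$ has a single zero, of order $n$, on its curve $\CC$.

Call $(\xi_1,\xi_2)$ a \emph{grid point} if $\xi_1^{q_1}=\xi_2^{q_2}=1$. Completing the squares shows that the values of $F$ at the grid points are $HG\zeta-t$. Here $G$ is a product of two Gauss sums, $G^2=\varepsilon N$ with $\varepsilon=\pm1$, and $\zeta$ runs over a set $R$ of $N$-th roots of unity with $|R|=(q_1+1)(q_2+1)/4>N/4$. Note that $(HG\zeta)^{2N}=\varepsilon b$, where $b=(H^2N)^N$.

\paragraph{Choice of $t$}
Write a large prime $p$ in base $b$ as $p=\Xi(b)$, where $\Xi$ has degree $d$ and coefficients in $[0,b)$. By Cohn's theorem in an arbitrary base~\cite{BFO}, $\Xi$ is irreducible. Let $s$ be a root. Its height is at most $d^{-1}\log(b\sqrt{d+1})$, which is less than $\log(3/2)$ for large $p$. Since $\Xi(b)=p$, the field $\Q(s)$ has a prime $\mathfrak p$ of norm $p$ with $\ord_{\mathfrak p}(b-s)=1$.

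Let $\K$ be the splitting field of $T^{2N}-\varepsilon s$ over $\Q(s)$. It contains $\zeta_1,\zeta_2$ and is unramified at $\mathfrak p$. So the set of its places above $\mathfrak p$ has height $d^{-1}\log p\ge\log b$. For each such place $v$ and each $\zeta\in R$, exactly one root $t$ is congruent to $HG\zeta$, and then $\ord_v(HG\zeta-t)=1$. Different $\zeta$ give different roots.

Averaging over the $2N$ roots, we find a root $t$ and a set $\Sigma$ of places above $\mathfrak p$ such that
$$
\hh(\Sigma)\ge\tfrac18\log b ,
$$
and for each $v\in\Sigma$ we have $\ord_vF=1$ at some grid point. Fix this $t$. Inspecting the coefficients of $f$ gives $\hp(f)\le\log(2H)+\log(3/2)=\log(3H)$.

\paragraph{The covering}
The function $w=x(x^{q_1}-1)$ has even order at every point of $\CC$. This is clear at the zero and the poles of $x$. Any other zero of $w$ lies over a grid point, where $F\ne0$ and $x^{q_1}-1=x(y^{q_2}-1)^2/F$. So $\K(\tC)=\K(\CC)(\sqrt w)$ defines an unramified covering.

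Let $v\in\Sigma$, with uniformizer $\pi$ and grid point $(\xi_1,\xi_2)$. The reduction of $\pi^{-2}f(\xi_1+\pi U_1,\xi_2+\pi U_2)$ has the form
$$
cU_2^2-U_1(c_0+c_1U_1+c_2U_2),\qquad cc_0\ne0 .
$$
This smooth conic has an affine rational point with $U_1\ne0$. By Hensel's lemma, the open set
$$
\Omega_v=\{Q\in\CC(\K_v):\ |x(Q)|_v\le1,\ \ord_vw(Q)=1\}
$$
is not empty.

If $\ord_vy_0=-1$, then the Newton polygon of $f(X,y_0)$ gives a simple root in $\K_v$ of order $n$. So $\ord_vw$ also takes an even value on $\CC(\K_v)$. Hence $w$ is not a constant times a square, and $\tC$ is an absolutely irreducible double covering.

Take $\ty=y+\sqrt w$. At $x=\infty$ the conjugates of $y$ grow at most like $|x|^{q_1/2}$, whereas $\sqrt w$ grows like $|x|^{(q_1+1)/2}$. So $\ty$ has $2n$ distinct conjugates over $\K(x)$. Its equation is
$$
\tf=f(X,Y-\sqrt w)\,f(X,Y+\sqrt w),
$$
which has no factor in $\K[X]$ because its leading coefficient is $X^2$ and $\tf(0,Y)=t^2$. We have $\tm\le2mn$. Estimating on $|X|=|Y|=1$ gives $\hp(\tf)\le2\log(6Hmn)+2n\log3$. Since $m,n\ge6$, it follows that $\Psi\le2\log(Hmn)$.

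\paragraph{The point}
We use the following case of Moret-Bailly's theorem \cite[Th\'eor\`eme~1.3]{MB}. Let an integral separated scheme be of finite type and surjective over the ring of $\Sigma$-integers, with smooth, absolutely irreducible generic fiber. For $v\in\Sigma$ let $\Omega_v$ be a non-empty open set of its $\K_v$-points. Then it has an integral point over a finite extension in which every $v\in\Sigma$ splits completely, with all its $v$-adic conjugates in $\Omega_v$.

Apply this to the normalization of the affine $x$-line in $\K(\CC)$. We obtain a point $P$ such that $x(P)$ is an algebraic integer and every place of $\K(P)$ above $\Sigma$ ramifies in $\K(\tP)=\K(P)\bigl(\sqrt{w(P)}\bigr)$. Therefore
$$
\partial_{\K(\tP)/\K(P)}\ge\frac12\hh(\Sigma)\ge\frac{\log b}{16}=\frac{mn}{64}\log\frac{H^2mn}4 .\eqno\square
$$

\subsection{Proof of Item~\ref{itwo}}

Extend $\K$ so that some unramified finite fiber of $x$ consists of rational points, and so that there is $w\in\K(\CC)$ with divisor $\nu D$, where the class of $D$ has exact order $\nu$. Multiplying $w$ by a $\nu$-th power, we may assume that it takes $n$ distinct, finite, non-zero values on this fiber. Then $\K(\CC)=\K(x,w)$. Let $F(x,w)=0$ be the irreducible equation, and let $P$ be a point of the fiber.

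For large primes $a<b<2a$, the equation $\ty^{\,\nu}=(a/b)w$ defines an absolutely irreducible unramified covering of degree $\nu$. We may take $\tf=F(X,(b/a)Y^\nu)$, so that $\hp(\tf)=n\log b+O(1)$. All places above $a$ and $b$ are totally ramified in $\K(\tP)$, which has degree $\nu$ over $\K$. Hence
$$
\partial_{\K(\tP)/\K}\ge\frac{\nu-1}\nu\log(ab)=\frac{2(\nu-1)}{\tn}\,\hp(\tf)-O(1).\eqno\square
$$

\end{document}
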